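\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bip}{\mathrm{bip}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{Short proofs of the multicolor Ramsey bounds\\ for balanced double stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The balanced double star $S_{n,n}$ consists of an edge with $n$ leaves attached to each end. Bal, DeBiasio, and Oren-Dahan proved upper bounds on its $r$-color Ramsey number $R_r(S_{n,n})$ and its $r$-color bipartite Ramsey number $R_r^{\bip}(S_{n,n})$. We give short, self-contained proofs of both of their main theorems. For all $r\geq 2$ and $n\geq 1$ we show that
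\begin{itemize}
\item $R_r(S_{n,n})\leq (2r-1)n+r$, and
\item $R_r^{\bip}(S_{n,n})\leq \frac{1}{2}\left(3r-5+\sqrt{r^2-2r+9}\right)n+1$.
\end{itemize}
For three colors, the shorter argument also lowers their bipartite constant from $3.6678$ to $\frac{5+\sqrt5}{2}<3.6181$.
\end{abstract}

\section{Introduction}

Attaching $k$ leaves to one end of an edge and $l$ leaves to the other produces the \emph{double star} $S_{k,l}$. It is \emph{balanced} if $k=l$. For a graph $G$, we write $R_r(G)$ for the least $N$ such that every $r$-coloring of the edges of $K_N$ contains a monochromatic $G$. Replacing $K_N$ by $K_{N,N}$ defines $R_r^{\bip}(G)$.

\subsection{Double stars of arbitrary shape}

Mubayi \cite{M} and Liu, Morris, and Prince \cite{LMP} showed that a bipartite graph of density $p$ on $N$ vertices contains a double star on at least $pN$ vertices. Gy\'arf\'as and S\'ark\"ozy \cite{GS} then proved that every $r$-coloring of $K_N$ has a monochromatic double star on at least $\frac{(r+1)N+r-1}{r^2}$ vertices, and S\'ark\"ozy \cite{S} improved this for $r\geq3$. These results do not control how the leaves are divided between the two centers.

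\subsection{The balanced double star}

For two colors, Grossman, Harary, and Klawe \cite{GHK} found the exact value $R_2(S_{n,n})=3n+2$. The first main theorem of Bal, DeBiasio, and Oren-Dahan \cite{BDO} is that, for all $r\geq2$ and $n\geq1$,
\begin{equation}\label{eq:BDO}
R_r(S_{n,n})\leq \left(r-\tfrac12\right)(2n+2)-1=(2r-1)n+2r-2.
\end{equation}
We prove it in the following form, which implies \eqref{eq:BDO} because $r\leq 2r-2$.

\begin{theorem}\label{thm:complete}
If $r\geq 2$ and $n\geq 1$, then $R_r(S_{n,n})\leq (2r-1)n+r$.
\end{theorem}

\subsection{Bipartite analogue}

Hattingh and Joubert \cite{HJ} showed that $R_2^{\bip}(S_{n,n})=2n+1$. For $r\geq 3$, DeCamillis and Song \cite{DS} obtained the upper bound $\bigl(r+\sqrt{r(r-2)}\bigr)n+1$ by counting the edges of a single color class. The second main theorem of \cite{BDO} replaces their coefficient by
\[
\alpha_r=\frac{3r-5+\sqrt{r^2-2r+9}}{2}=2r-3+\frac2r+O\!\left(\frac1{r^2}\right),
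\]
and by $3.6678$ when $r=3$. We recover the general bound and sharpen the one for three colors.

\begin{theorem}\label{thm:bip}
Let $r\geq 2$ and $n\geq 1$. Then
\begin{enumerate}
\item $R_r^{\bip}(S_{n,n})\leq \floor{\alpha_r n}+1$, and
\item $R_3^{\bip}(S_{n,n})\leq \floor{\frac{5+\sqrt5}{2}\,n}+1$.
\end{enumerate}
\end{theorem}

The three-color bound is written in \cite{BDO} as $R_3^{\bip}(S_{n,n})<3.6678n$. This must be read up to rounding, since a proper $3$-coloring of $K_{3,3}$ gives $R_3^{\bip}(S_{1,1})\geq4$. What is proved there is that every integer $N\geq 3.6678n$ suffices. Part (ii) implies this for every $n$.

\subsection{Comparison with the earlier proofs}

The proof of \eqref{eq:BDO} in \cite{BDO} has two stages. A double count over vertices of small, medium, and large degree shows that all color degrees exceed $n$. The theorem of Gy\'arf\'as and S\'ark\"ozy then supplies a large double star, which is rebalanced. We keep this order and shorten both stages. The double count becomes one rule for distributing tokens, under which every vertex is compared with the average. The appeal to \cite{GS} is replaced by an estimate for one cut. Cutting around a large monochromatic star is the idea of Gy\'arf\'as and S\'ark\"ozy, and the Cauchy--Schwarz step is that of \cite{LMP,M}. A crude version is enough here, and we prove it in full.

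The saving is larger in the bipartite theorem. The proof in \cite{BDO} introduces the proportion $\sigma^2$ of a certain class of edges, a threshold depending on $\sigma$, and the number of colors that reach this threshold. It then treats two cases for general $r$ and four more for $r=3$. From that proof we take the sets $X_i$ and $Y_i$ of Section \ref{sec:bip}, the bound on their sizes, and the idea of counting the edges between them. The new point is to measure these sets in units of $n$ and to set the product $x_iy_i$ against $x_i+y_i$ separately in each color. The three parameters then disappear, and both parts of the theorem follow from one inequality.

\section{Balanced double stars in complete graphs}\label{sec:complete}

This section proves Theorem \ref{thm:complete}. We first show that, in a counterexample, all color degrees exceed $n$. This limits the order of every monochromatic double star, and we then find a cut with too many edges of one color for that limit to hold.

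Let $\Gamma_i(v)$ be the set of vertices joined to $v$ in color $i$, and let $d_i(v)=|\Gamma_i(v)|$. Call $v$ \emph{light} in color $i$ if $d_i(v)\leq n$, and \emph{heavy} in color $i$ otherwise. An end of an edge is called light or heavy according to the color of that edge.

\begin{observation}\label{obs:edge}
Suppose a coloring has no monochromatic $S_{n,n}$. If an edge $uv$ of color $i$ has two heavy ends, then $|\Gamma_i(u)\cup\Gamma_i(v)|\leq 2n+1$.
\end{observation}

\begin{proof}
Otherwise $P=\Gamma_i(u)\setminus\{v\}$ and $Q=\Gamma_i(v)\setminus\{u\}$ satisfy $|P|,|Q|\geq n$ and $|P\cup Q|\geq 2n$. Choose $n$ leaves for $u$ from $P$, using $P\setminus Q$ first. At least $\min\{|Q|,\,|P\cup Q|-n\}\geq n$ vertices of $Q$ remain as leaves for $v$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $r\geq2$ and $N\geq(2r-1)n+2$. In an $r$-coloring of $K_N$ with no monochromatic $S_{n,n}$, every vertex is heavy in every color.
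\end{lemma}

\begin{proof}
Each edge hands out two tokens. If exactly one end is light, that end takes both. Otherwise each end takes one. On average, a vertex receives $N-1$ tokens.

From the edges of color $i$, a vertex $v$ receives at most $2n$ tokens, and it receives none if $d_i(v)>2n$. Indeed, a light vertex receives at most $2d_i(v)\leq 2n$. A heavy vertex receives one for each edge whose other end is also heavy, and by Observation \ref{obs:edge} there is no such edge when $d_i(v)>2n$.

A vertex that is light in some color has at least $N-1-n>2n(r-1)$ edges in the other colors. Its degree in one of them therefore exceeds $2n$, so it receives at most $2n(r-1)<N-1$ tokens in all. Any other vertex receives at most one token per edge, hence at most $N-1$. Since the average is $N-1$, no vertex is light in any color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $m=2n+1$ and $N=(2r-1)n+r$, so that $N>(r-\frac12)m$. Suppose some $r$-coloring of $K_N$ has no monochromatic $S_{n,n}$. By Lemma \ref{lem:heavy} and Observation \ref{obs:edge},
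\begin{equation}\label{eq:union}
|\Gamma_i(u)\cup\Gamma_i(w)|\leq m\quad\text{for every color $i$ and every edge $uw$ of color $i$.}
\end{equation}

Fix a vertex $v$, and let $1$ be the most frequent color at $v$. Put $A=\Gamma_1(v)\cup\{v\}$ and let $B$ be its complement, so $|A|>N/r$. For each $u\in A\setminus\{v\}$, at least $N-m$ vertices lie outside $\Gamma_1(u)\cup\Gamma_1(v)$, by \eqref{eq:union}. They belong to $B$ and are joined to neither $u$ nor $v$ in color $1$. Thus every vertex of $A$ sends at least $N-m$ edges of colors $2,\dots,r$ to $B$. For one of these colors, the bipartite graph $H$ of its edges between $A$ and $B$ has
\[
e\geq \frac{|A|(N-m)}{r-1}>0
\]
edges. The ends of an edge $uw$ of $H$ have disjoint neighborhoods in $H$, so \eqref{eq:union} gives $d_H(u)+d_H(w)\leq m$. Summing over the edges of $H$ and applying Cauchy--Schwarz,
\[
me\geq\sum_{u\in A}d_H(u)^2+\sum_{w\in B}d_H(w)^2\geq\frac{e^2}{|A|}+\frac{e^2}{|B|}=\frac{e^2N}{|A||B|}.
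\]
Hence
\[
\frac{N-m}{r-1}\leq\frac{e}{|A|}\leq\frac{|B|}{N}\,m<\frac{r-1}{r}\,m .
\]
This rearranges to $N<(r-1+\frac1r)m\leq(r-\frac12)m$, a contradiction.
\end{proof}

\section{Complete bipartite graphs}\label{sec:bip}

We keep the terms light and heavy. In a bipartite graph, an edge with two heavy ends is always the central edge of a monochromatic $S_{n,n}$, so a count of light ends is all we need.

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Take an $r$-coloring of $K_{N,N}$, with sides $X$ and $Y$, that has no monochromatic $S_{n,n}$. Then every edge has a light end. Put $\alpha=N/n$. We must show that $\alpha\leq\alpha_r$, and that $\alpha\leq\frac{5+\sqrt5}{2}$ if $r=3$. Both bounds are at least $r$, so we may assume $\alpha>r$. Every vertex is then heavy in at least one color.

Let $X_i\subseteq X$ and $Y_i\subseteq Y$ consist of the vertices that are heavy in color $i$ only. Set
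\[
x_i=\frac{|X_i|}{n},\qquad y_i=\frac{|Y_i|}{n},\qquad t_i=\max\{1,x_i,y_i\},\qquad K=\frac{\alpha}{\alpha-r+1}>1.
\]

\begin{claim}\label{clm:count}
We have $t_i\leq K$ for each $i$, and
\begin{equation}\label{eq:key}
\alpha(\alpha-2r+4)\leq t_1+\dots+t_r.
\end{equation}
\end{claim}

\begin{proof}[Proof of claim]
Each vertex of $X_i$ has at least $N-(r-1)n$ edges of color $i$. Their other ends are light, so each vertex of $Y$ meets at most $n$ of these edges. Thus $|X_i|(N-(r-1)n)\leq nN$, that is, $x_i\leq K$. By symmetry $y_i\leq K$.

Now let every edge give one token to each of its light ends. Every edge gives at least one token. An edge between $X_i$ and $Y_i$ gives two, because it cannot have color $i$. A vertex receives at most $n$ tokens for each color in which it is light. This is at most $(r-1)n$ in all if the vertex lies in some $X_i$ or $Y_i$, and at most $(r-2)n$ otherwise. Therefore
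\[
N^2+\sum_{i=1}^r|X_i||Y_i|\leq 2N(r-2)n+n\sum_{i=1}^r\bigl(|X_i|+|Y_i|\bigr),
\]
and dividing by $n^2$ gives
\[
\alpha(\alpha-2r+4)\leq\sum_{i=1}^r(x_i+y_i-x_iy_i).
\]
Finally, if $x\geq y\geq 0$, then $x+y(1-x)$ is at most $x$ when $x\geq1$ and at most $1$ when $x\leq 1$. So the $i$th summand is at most $t_i$.
\end{proof}

For (i), the claim gives $\alpha(\alpha-2r+4)\leq rK$, or equivalently
\[
(\alpha-r+1)(\alpha-2r+4)\leq r.
\]
The larger root of the corresponding quadratic equation is $\alpha_r$, so $\alpha\leq\alpha_r$.

For (ii), let $r=3$. We may assume $\alpha\geq\frac72$, so that $1+K\leq\frac{10}{3}<\alpha$. Some two of $t_1,t_2,t_3$ have sum at most $\alpha$. Indeed, if one of them equals $1$, pair it with either of the others. If none does, then two of them measure disjoint subsets of the same side. Now \eqref{eq:key} gives $\alpha(\alpha-2)\leq\alpha+K$, or equivalently $(\alpha-2)(\alpha-3)\leq1$. Hence $\alpha\leq\frac{5+\sqrt5}{2}$.
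\end{proof}

\section{Concluding remarks and an open problem}

The cut estimate in Section \ref{sec:complete} works as soon as $N\geq(r-1+\frac1r)(2n+1)$. For $r\geq3$, the coefficient $2r-1$ in Theorem \ref{thm:complete} is therefore dictated by Lemma \ref{lem:heavy}. Bal, DeBiasio, and Oren-Dahan point out the same obstacle in their proof, and our argument does not remove it.

They also construct $3$-colorings showing that $R_3^{\bip}(S_{n,n})\geq(2+\sqrt2-o(1))n$. Together with Theorem \ref{thm:bip}(ii), this places $R_3^{\bip}(S_{n,n})/n$ between $3.414$ and $3.619$ for large $n$.

\begin{problem}
Is $R_3^{\bip}(S_{n,n})=(2+\sqrt2+o(1))n$?
\end{problem}

\end{document}
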